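# Dominating diagonal-anchored rectangles: a short proof from Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandyapadhyay, Maheshwari, Mehrabi and Suri gave a (2+ε)-approximation for minimum dominating set on rectangles anchored at a diagonal line. Their proof establishes the planarity of an exchange graph by case analysis, and then applies a theorem based on planar separators. We give a short proof that needs neither. Each rectangle is replaced by a horizontal segment in its role as a dominator, and by a vertical segment in its role as an object to be dominated. The exchange graph is then drawn without crossings from the start, and we count directly in that drawing.

## 1. The theorem and what is new

Fix a line of slope −1, the *diagonal*. A closed axis-parallel rectangle is *diagonal-anchored* if its intersection with the diagonal is exactly one of its corners, called its *anchor*. A subfamily D of a finite family V *dominates* V if every member of V meets a member of D, possibly itself. Let γ(V) be the minimum size of such a subfamily.

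We prove the main theorem of Bandyapadhyay, Maheshwari, Mehrabi and Suri [3, Theorem 1], together with their one-sided approximation scheme.

**Theorem.** *For every fixed ε > 0, minimum dominating set on diagonal-anchored rectangles has*

*(a) a polynomial-time (1+ε)-approximation if all rectangles lie on one side of the diagonal;*

*(b) a polynomial-time (2+ε)-approximation in general.*

No general position is assumed. In particular, rectangles may share anchors.

### Previous work

The general problem is NP-hard [11]. I know of no ratio better than 2+ε, and of no proof of the theorem other than the one in [3]. Ashur, Filtser, Katz and Saban [1] prove an analogue of (a) for the related class of terrain-like graphs.

In [3], part (b) is a quick consequence of (a). Part (a) is proved by local search in two stages.

1. An exchange graph is defined using closest pairs of anchors. Its edges are classified as top, down or mixed, and each is drawn with one or two semicircles. Five lemmas, each with its own cases, rule out crossings between these types.
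2. The local-search theorem of Mustafa and Ray [10] and Chan and Har-Peled [6] is applied. It rests on the planar separator theorem [9] and Frederickson's recursive divisions [8].

### What is new

We keep the algorithm of [3] and replace both stages of its analysis.

- **No crossing analysis (Section 2).** Lemma 1 shows that one-sided domination is a special case of stabbing vertical segments with horizontal ones. Every exchange edge can then be drawn vertically. The closest pairs, the three edge types and all five crossing lemmas disappear.
- **No separator theorem (Section 3).** The resulting drawing has maximum degree four. Such a plane graph can be cut into small pieces using only Euler's formula, and a direct count finishes the proof.

A reader who accepts the local-search theorem quoted in [3] needs only Section 2. With Section 3, the only outside facts used are that contraction preserves planarity, and that a simple planar graph on m ≥ 1 vertices has fewer than 3m edges.

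Several ingredients are known. The deduction of (b) from (a) is from [3]. Formula (1) below is the max point-tolerance description of these graphs [5]. Joining consecutive segments is the standard way to analyse local search for orthogonal segment stabbing; see [2] and [4, Section 4.2]. Lemma 3 uses the star-contraction method of Czygrinow, Hańćkowiak and Wawrzyniak [7]. All of these are proved here. The contributions are the reduction to segments and the count in the uncontracted drawing.

## 2. From rectangles to a plane drawing

Reflect the plane so that the diagonal is the line y = x.

### Part (a) implies part (b)

Let X and Y be the families on the two sides of the diagonal, and let D be a minimum dominating set of X ∪ Y. A rectangle of Y meets only those members of X that share its anchor, and these all meet one another. Replace each member of D ∩ Y by one such member of X, or discard it if there is none. The result is a subfamily of X that dominates X. Hence γ(X) ≤ |D|, and likewise γ(Y) ≤ |D|.

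The union of (1+ε/2)-approximate solutions for X and for Y therefore dominates X ∪ Y and has size at most (2+ε)|D|.

It remains to prove (a). By symmetry, let V be a family of n rectangles above the diagonal.

### Bars and posts

Each v ∈ V has the form

$$v=[\ell_v,p_v]\times[p_v,h_v],\qquad \ell_v\le p_v\le h_v .$$

Intersections depend only on the order of these numbers, including ties, so we may assume that they are integers. Define

- a *bar* of v to be any horizontal segment $[\ell_v,h_v]\times\{p_v+\theta\}$ with 0 < θ < 1;
- the *post* of v to be the vertical segment $\{p_v\}\times[\ell_v,h_v+1]$.

The terms θ and +1 serve only to break ties. Without them, the bar is obtained from the two sides of v at its anchor by reflecting the vertical side in the diagonal. The post is obtained by reflecting the horizontal side instead.

**Lemma 1.** *For all u, v ∈ V, a bar of u meets the post of v if and only if u meets v.*

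*Proof.* The bar meets the post exactly when $p_v\in[\ell_u,h_u]$ and $p_u+\theta\in[\ell_v,h_v+1]$. By integrality, this says

$$p_v\in[\ell_u,h_u]\quad\text{and}\quad p_u\in[\ell_v,h_v].\tag{1}$$

Condition (1) is symmetric in u and v, so assume $p_u\le p_v$. It then reads $p_v\le h_u$ and $\ell_v\le p_u$. The first inequality says that the y-ranges of u and v meet, and the second says that their x-ranges meet. ∎

### The algorithm

Let k be a constant depending only on ε, chosen below. Start with B = V. While there are sets A ⊆ B and M ⊆ V such that |M| < |A| ≤ k and (B ∖ A) ∪ M dominates V, replace B by (B ∖ A) ∪ M. Each step shrinks B, so the running time is $n^{O(k)}$.

Let B be the output and let R be a minimum dominating set. We must show that |B| ≤ (1+ε)|R|.

### The drawing

Draw a blue bar for each member of B and a red bar for each member of R. A rectangle in both sets gets two bars. Use distinct values of θ, so that all bars have different heights. We also write B and R for these two disjoint sets of bars.

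A blue bar and a red bar *see each other* if some vertical segment joins them and meets no other bar. For each pair that see each other, draw one such segment, called a *link*.

The links are vertical, end on bars, and have no point of a bar in their interiors. Hence two different links can meet only at a common endpoint, and the drawing has no crossings. Contracting each bar to a point gives a simple **planar** bipartite graph H on B ∪ R whose edges are the links.

For A ⊆ B, let N(A) ⊆ R be its set of neighbours in H.

**Lemma 2.** *If A ⊆ B and |A| ≤ k, then |N(A)| ≥ |A|.*

*Proof.* By Lemma 1, every post meets both a blue bar and a red bar. Among the bars that it meets, some two consecutive ones therefore have different colours. These two see each other along the post. Either the blue one is in B ∖ A, or the red one is in N(A).

Thus (B ∖ A) ∪ N(A) meets every post, and by Lemma 1 the corresponding rectangles dominate V. If |N(A)| < |A|, the algorithm would not have stopped. ∎

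The standard local-search theorem would now finish the proof. In the form given by Mustafa and Ray [10], it says that if k is large enough, a planar bipartite graph with the property in Lemma 2 satisfies $|B|\le(1+C/\sqrt{k})|R|$ for an absolute constant C. The next section finishes the proof without that theorem.

## 3. Counting in the drawing

Given a partition of the vertices of a graph, call an edge *cut* if its ends lie in different parts.

**Lemma 3.** *For every δ > 0 there is a k with the following property. The vertices of any q-vertex planar graph of maximum degree at most 4 can be partitioned into parts of size at most k so that at most δq edges are cut.*

*Proof.* Start with singleton parts, which cut at most 2q edges. We merge parts in rounds, keeping every part connected.

Suppose that the current parts have size at most s. Their adjacency graph is planar, so each of its nonempty subgraphs has a vertex of degree at most 5. We can therefore order the parts so that each has at most five later neighbours. Each part with a later neighbour chooses as its *parent* a later neighbour to which it sends the most edges. This defines a rooted forest, and at least 1/5 of the cut edges join a child to its parent.

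Either the children at even depth or those at odd depth account for at least half of these edges. Merge all children of that parity into their parents. This removes at least 1/10 of the cut edges. Each new part consists of one old part and some of its at most 4s neighbouring parts, so it is connected and has size at most s + 4s² ≤ 5s².

Perform t rounds, where $2(9/10)^t\le\delta$. At most δq edges are then cut, and every part has size at most $k=5^{2^t-1}$. ∎

**Proof of part (a).** Put δ = ε/(16+8ε), and run the algorithm with the k given by Lemma 3. Let m = |B| + |R|.

Regard the drawing of bars and links, before contraction, as a plane graph Γ. Its vertices are the endpoints of bars and links. Its edges are the links and the pieces into which the vertices divide the bars. All edges are axis-parallel, so Γ has maximum degree at most 4. Since H is simple and planar, there are at most 3m links, so Γ has at most 2m + 6m = 8m vertices.

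By Lemma 3, partition the vertices of Γ into parts $P_1,P_2,\dots$ of size at most k, cutting at most 8δm edges.

The *comb* of a blue bar is that bar together with all its links. The combs and the red bars are connected, pairwise edge-disjoint subgraphs of Γ. Let $c_B$ be the number of cut edges in combs and $c_R$ the number in red bars, so that $c_B+c_R\le 8\delta m$. Let $A_i$ be the set of blue bars whose combs have all their vertices in $P_i$. We have three inequalities.

1. A comb that lies in no single part contains a cut edge. Hence $|B|\le\sum_i|A_i|+c_B$.
2. The bars are disjoint, so $|A_i|\le|P_i|\le k$. Lemma 2 gives $|A_i|\le|N(A_i)|$.
3. Every bar in $N(A_i)$ has a vertex in $P_i$, and a red bar with j cut edges meets at most j+1 parts. Hence $\sum_i|N(A_i)|\le|R|+c_R$.

Together they give

$$|B|\;\le\;|R|+c_B+c_R\;\le\;|R|+\frac{\varepsilon}{2+\varepsilon}\,\bigl(|B|+|R|\bigr).$$

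Rearranging yields |B| ≤ (1+ε)|R|. This proves (a), and hence (b). ∎

## 4. Remarks

**Running time.** Section 3 gives $k=2^{\mathrm{poly}(1/\varepsilon)}$, which suffices for the theorem. Applying the Mustafa–Ray bound to H instead shows that k = O(1/ε²) suffices for the same algorithm. So, using the same outside result as [3], Section 2 gives the usual running time $n^{O(1/\varepsilon^2)}$.

**L-frames.** The result is also stated in [3] for diagonal-anchored L-frames. Such a frame is the union of the two sides of an anchored rectangle that meet at its anchor. If rectangles u and v above the diagonal meet and $p_u\le p_v$, then (1) shows that the point $(p_u,p_v)$ lies on both frames. The case below the diagonal is symmetric, and rectangles on opposite sides meet only at a common anchor. Frames and rectangles thus have the same intersection graph, so the theorem covers both.
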